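\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{On real binary forms with real-rooted derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of A.~Causa and R.~Re: in degree at
least three, the roots of a real binary form are real and simple exactly
when the same holds for each of its directional derivatives. The proof
consists in evaluating Euler's identity and its derivative at a non-real
root. It also gives the extension to multiple roots due to G.~Blekherman
and R.~Sinn.
\end{abstract}

\section{Introduction}

The result discussed in this note comes from the Waring problem, which asks
for the shortest expression
\[
f=\lambda_1l_1^n+\cdots+\lambda_rl_r^n
\]
of a form $f$ of degree $n$ as a linear combination of powers of linear
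forms. The least possible $r$ is the \emph{rank} of $f$. Over $\mathbb C$,
the rank of a general form is known by \cite{AH}, and the ranks of binary
forms are described in \cite{CS}. Over $\mathbb R$, several ranks may each
occur on a nonempty open set of forms. While studying these \emph{typical}
ranks, Comon and Ottaviani proved the following statement for forms of
degree at most five without multiple roots, and asked about higher degrees
\cite[Proposition 3.4]{CO}. The answer is due to Causa and Re \cite{CR}.

\begin{theorem}\label{thm:main}
A nonzero real binary form $f$ of degree $n\geq3$ has $n$ distinct real
roots if and only if $\alpha f_x+\beta f_y$ has $n-1$ distinct real roots
for every $(\alpha,\beta)\in\mathbb R^2\setminus\{0\}$.
\end{theorem}

Roots are taken in the projective line, and a form said to have $n-1$
distinct roots is understood to be nonzero. In \cite[Theorem 1]{CR} the
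form $f$ is assumed to have no multiple roots; we shall not need this.

Both conditions in the theorem are invariant under real linear changes of
coordinates, because $\partial_w(f\circ A)=(\partial_{Aw}f)\circ A$ for
$w\in\mathbb R^2$ and $A\in GL_2(\mathbb R)$. So for the ``only if'' part,
which is the usual application of Rolle's theorem, it suffices to consider
$f_x$. If $y$ does not divide $f$, then $f(t,1)$ has $n$ distinct real
roots, and $f_x(t,1)$ has a root in each of the $n-1$ gaps between them. If
$y$ divides $f$, there are $n-2$ gaps, and $f_x$ has the further root
$(1:0)$ since it too is divisible by $y$. In both cases $f_x\neq0$, as
$f(t,1)$ is not constant.

We know of two earlier proofs of the ``if'' part. Causa and Re show that
the Hessian of $f$ has no real root, find its sign by descending on the
degree, and then compute the winding numbers of two maps $S^1\to S^1$ built
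from $\nabla f$. Blekherman and Sinn \cite[Proposition 2.6]{BS} use the
interlacing criterion for pencils of real-rooted forms, and follow the
roots of $f_x$ and $f_y$ along two homotopies, one excluding several pairs
of non-real roots of $f$ and the other excluding a single pair. In both
papers the result is the inductive step in showing that a real binary form
of degree $n\geq3$ and rank $n$ has only real roots; for this application
we refer to \cite[Corollary 1]{CR} and \cite[Theorem 2.2]{BS}.

Our proof replaces these arguments by one identity, formula
(\ref{eq:main}) below, and needs no topology, interlacing or induction. Its
starting point is that of Comon and Ottaviani, who move a pair of non-real
roots to $\pm i$ and, in degrees $3$, $4$ and $5$, inspect the partial
derivatives of the resulting normal forms. To treat all degrees at once we
separate real and imaginary parts in a logarithmic derivative, a classical
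device familiar from the theorems of Gauss--Lucas and Jensen (see
\cite{Ma}). The same identity gives the substantial half of Blekherman and
Sinn's proposition, in which the derivatives may have multiple roots.

\begin{corollary}\label{cor:multiple}
Let $f$ be a nonzero real binary form of degree $n\geq3$. If every nonzero
form $\alpha f_x+\beta f_y$ with $\alpha,\beta\in\mathbb R$ has only real
roots, then so does $f$.
\end{corollary}

\section{Main Theorem}

A non-real root of a real binary form $f$ can be written $(p+iq:1)$ with
$p,q\in\mathbb R$ and $q\neq0$. Replacing $f(x,y)$ by $f(qx+py,y)$ moves it
to $(i:1)$. In these coordinates it is enough to look at the two partial
derivatives.

\begin{proposition}\label{prop:partials}
Let $f$ be a real binary form of degree $n$ with $f(i,1)=0$. If $f_x$ and
$f_y$ are nonzero and have only real roots, then $f_x=cx^{n-1}$ and
$f_y=dy^{n-1}$ for some nonzero real numbers $c,d$.
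\end{proposition}

\begin{proof}
By hypothesis we can write
\[
u(t)=f_x(t,1)=c\prod_{j=1}^{r}(t-a_j),\qquad
v(t)=f_y(t,1)=d\prod_{k=1}^{s}(t-b_k),
\]
with $c,d,a_j,b_k$ real, $cd\neq0$ and $0\leq r,s\leq n-1$. In particular
$u(i)$ and $v(i)$ are nonzero. Euler's identity $xf_x+yf_y=nf$ at $(t,1)$,
and its derivative with respect to $t$, read
\[
tu(t)+v(t)=nf(t,1),\qquad tu'(t)+v'(t)=(n-1)u(t).
\]
Put $t=i$. The first equation gives $u(i)=iv(i)$, so the second, divided by
$u(i)$, becomes
\[
n-1=i\,\frac{u'(i)}{u(i)}-i\,\frac{v'(i)}{v(i)}
=\sum_{j=1}^{r}\frac{i}{i-a_j}-\sum_{k=1}^{s}\frac{i}{i-b_k}.
\]
Since $i/(i-a)=(1-ia)/(1+a^2)$ for real $a$, taking real parts gives
\begin{equation}\label{eq:main}
n-1=\sum_{j=1}^{r}\frac{1}{1+a_j^2}-\sum_{k=1}^{s}\frac{1}{1+b_k^2}.
\end{equation}
The first sum has at most $n-1$ terms, each at most $1$, and every term of
the second sum is positive. Hence $r=n-1$, all the $a_j$ are zero, and
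$s=0$. Thus $u=ct^{n-1}$ and $v=d$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ``only if'' part was proved in the introduction. Suppose that
$\alpha f_x+\beta f_y$ has $n-1$ distinct real roots whenever
$(\alpha,\beta)\neq(0,0)$. If $f$ has a non-real root, choose coordinates
in which $f(i,1)=0$. Then $f_x=cx^{n-1}$ by Proposition
\ref{prop:partials}. As $n\geq3$, this form has a multiple root, a
contradiction. So all the roots of $f$ are real. If one of them is
multiple, choose coordinates in which $y^2$ divides $f$. Then $y^2$ divides
$f_x$, again a contradiction.
\end{proof}

The proof also locates a direction in which the condition fails: if
$n\geq3$ and $(p+iq:1)$ is a non-real root of $f$, then $f_x$ and
$pf_x+f_y$ cannot both have $n-1$ distinct real roots. The form $x^2+y^2$
shows that $n=2$ must be excluded. We finish with the case of multiple
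roots.

\begin{proof}[Proof of Corollary \ref{cor:multiple}]
If $f$ has a non-real root, choose coordinates in which $f(i,1)=0$. Then
$f$ is not a multiple of $x^n$ or of $y^n$, so $f_x$ and $f_y$ are nonzero.
By Proposition \ref{prop:partials}, some real linear combination of them
equals $x^{n-1}+y^{n-1}$. This form has the root $(e^{i\pi/(n-1)}:1)$,
which is not real because $n\geq3$. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH} J.~Alexander and A.~Hirschowitz,
\emph{Polynomial interpolation in several variables},
J. Algebraic Geom. 4 (1995), 201--222.

\bibitem{BS} G.~Blekherman and R.~Sinn,
\emph{Real rank with respect to varieties},
Linear Algebra Appl. 505 (2016), 344--360.
Numbering as in arXiv:1511.07044.

\bibitem{CR} A.~Causa and R.~Re,
\emph{On the maximum rank of a real binary form},
Ann. Mat. Pura Appl. 190 (2011), 55--59.
Numbering as in arXiv:1006.5127.

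\bibitem{CS} G.~Comas and M.~Seiguer,
\emph{On the rank of a binary form},
Found. Comput. Math. 11 (2011), 65--78.

\bibitem{CO} P.~Comon and G.~Ottaviani,
\emph{On the typical rank of real binary forms},
Linear Multilinear Algebra 60 (2012), 657--667.
Numbering as in arXiv:0909.4865.

\bibitem{Ma} M.~Marden,
\emph{Geometry of Polynomials}, 2nd edition,
Mathematical Surveys 3, Amer. Math. Soc., Providence, RI, 1966.

\end{thebibliography}

\end{document}
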